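\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[body={16cm,22.8cm},centering]{geometry}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\weakc}{\rightharpoonup}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\imG}{im_G}
\DeclareMathOperator{\rel}{rel}
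\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[An orientation-preserving relaxation of the neo-Hookean energy]{An orientation-preserving relaxation of the neo-Hookean energy in 3D, and dipoles with bounded Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barchiesi, Henao, Mora-Corral and Rodiac extended the neo-Hookean energy $E$ from a class $\A$ of regular deformations to a lower semicontinuous functional $F$ on a compact class, whose members need not preserve orientation. We prove compactness and lower semicontinuity for a larger functional on a class of orientation-preserving maps. In particular, the Jacobian is weakly continuous along sequences in $\A$ with bounded energy. We then construct a sequence in $\A$, with Jacobians between two positive constants, whose weak limit is not in $\A$. It shows, for every volumetric term in the energy, that $\A$ is not weakly closed, that $F$ is not the relaxation of $E$, and that for suitable bi-Lipschitz boundary data no minimiser of $F$ belongs to $\A$.
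\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview of the problem}
Let $\Om\subset\R^3$ be a bounded domain. The neo-Hookean energy of a deformation $u:\Om\to\R^3$ is
\[
E(u)=\int_\Om\left[|Du|^2+H(|\det Du|)\right]\dd x ,
\]
where $H:(0,\infty)\to[0,\infty)$ is convex, $H(t)\to\infty$ as $t\to0$, and $H(t)/t\to\infty$ as $t\to\infty$. Nothing else is assumed of $H$ in this paper. It is not known whether $E$ has a minimiser among injective, orientation-preserving deformations without cavities. The obstruction was found by Conti \& De Lellis \cite{CDL}: a weak limit of such maps may contain a \emph{dipole}, that is, a cavity filled with material from another part of the body.

Barchiesi, Henao, Mora-Corral and Rodiac \cite{BHMR} added to $E$ a term that charges dipoles, and proved that the resulting functional $F$ attains its minimum in a larger class. Their paper raises four questions.
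\begin{enumerate}[label=(Q\arabic*)]
\item Do weak limits of regular deformations with bounded energy have positive Jacobian?
\item Is $F$ the relaxation of $E$?
\item Are minimisers of $F$ regular, so that they solve the original problem?
\item Does a sufficiently coercive $H$ restore the compactness of the regular class?
\end{enumerate}

For sequences of homeomorphisms, (Q1) is answered by the theorem of Hencl \& Onninen \cite{HO}, on which the existence results of \cite{DHMo,Ka} rely. Henao \& Kalayanamit \cite{HK} treated generalised axisymmetric maps and posed the general case as a problem. The weak continuity of the Jacobian is still listed as open in \cite{Lav}. As for (Q2), $F$ equals the relaxed energy at the Conti--De Lellis map \cite{Lack}. Related to (Q3) is the Lavrentiev gap for $E$ proved in \cite{Lav}, when $H$ grows at most like $t^{-a}$ at $0$ and like $t^{a'}$ at infinity, with $a<1/3$ and $a'<3/2$. That gap is the one which the additional term in $F$ is designed to close. Finally, Dole\v{z}alov\'a, Hencl \& Mal\'y \cite{DHM} showed that, if $H$ is doubling and $H(t)\ge t^{-2}$, then weak limits of \emph{homeomorphisms} with bounded energy satisfy condition INV. This motivated (Q4), as well as the suggestion in \cite{Lav} that there is no gap for such $H$.

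We show that the answer to (Q1) is yes, and that the answers to (Q2)--(Q4) are no.

\subsection{Setting and statement of the main results}
The setting is that of \cite{BHMR}. Fix a smooth domain $\tOm\Subset\Om$ and an orientation-preserving bi-Lipschitz map $b:\Om\to\R^3$, and put $\Om_b:=b(\Om)$, $\tOm_b:=b(\tOm)$. Consider maps $u\in H^1(\Om,\R^3)$ that are one-to-one a.e., equal $b$ in $\Om\setminus\tOm$, and have $\det Du\neq0$ a.e.\ and $E(u)<\infty$. Such a map belongs to $\A$ if $\det Du>0$ a.e.\ and the divergence identities
\begin{equation}\label{eq:div}
\operatorname{Div}\big((\adj Du)\,g\circ u\big)=(\div g)\circ u\,\det Du\qquad\text{for all } g\in C^1_c(\R^3,\R^3)
\end{equation}
hold. It belongs to $\B$ if $\imG(u,\Om)=\Om_b$ a.e.\ and $u^{-1}\in BV(\Om_b,\R^3)$. Here the geometric image $\imG(u,\Om)$ is the image of the full-measure set of approximate differentiability points specified in \cite[Definition 2.2]{BHMR}. On $\B$ one sets
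\[
F(u):=E(u)+2\|D^su^{-1}\| .
\]
Let $\overline\A$ be the set of weak $H^1$ limits of sequences in $\A$ with bounded energy. For $u\in\overline\A$, let $E_{\rel}(u)$ be the infimum of $\liminf_jE(u_j)$ over all sequences in $\A$ converging weakly to $u$. The main theorem of \cite{BHMR} states that the sublevel sets of $F$ in $\B$ are weakly sequentially compact. Thus $F$ has a minimiser, $\overline\A\subset\B$ and $F\le E_{\rel}$.

We measure dipoles in a different way. Let $\Gamma_u$ be the current carried by the graph of $u$ in $\Om\times\R^3$, whose points are written $(x,y)$. A \emph{connection} for $u$ is an integer rectifiable $3$-current $S$ of finite mass $\M(S)$, supported in $\overline{\tOm}\times\overline{\tOm_b}$, such that $\partial(\Gamma_u+S)=0$ and $S$ acts only on the components $\dd x^i\wedge\dd y^j\wedge\dd y^k$ of a form. The model is a segment joining two poles times the surface of a cavity. Define
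\begin{gather*}
\C:=\{u\in\B:\ \det Du>0\text{ a.e.\ and $u$ has a connection}\},\\
\m(u):=\inf\{\M(S): S\text{ is a connection for }u\},\qquad G(u):=E(u)+2\,\m(u).
\end{gather*}
Our first result gives the conclusions of \cite{BHMR} for a smaller class and a larger functional, with the orientation preserved.

\begin{theorem}\label{th:main}
We have $\A\subset\C$ and $F\le G$ on $\C$. A map $u\in\C$ belongs to $\A$ if and only if $G(u)=E(u)$. If $\{u_j\}_j\subset\C$ and $\{G(u_j)\}_j$ is bounded, then there exists $u\in\C$ such that, for a subsequence,
\[
u_j\weakc u\ \text{ in }H^1,\qquad \det Du_j\weakc\det Du\ \text{ in }L^1,\qquad G(u)\le\liminf_{j\to\infty}G(u_j).
\]
In particular, $G$ has a minimiser in $\C$, every map in $\overline\A$ belongs to $\C$ and so has positive Jacobian a.e., and $F\le G\le E_{\rel}$ on $\overline\A$.
\end{theorem}

The second result shows that the improvement is strict, and that no condition on $H$ makes $\A$ closed.

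\begin{theorem}\label{th:example}
For all $\Om$, $\tOm$ and $b$ there exist $c>0$ and maps $u_j\weakc u$ in $H^1(\Om,\R^3)$, independent of $H$, such that $u_j\in\A$, $c\le\det Du_j\le c^{-1}$ a.e., and, for every $H$,
\[
E(u)<F(u)<G(u)\le E_{\rel}(u)<\infty .
\]
In particular, $u\in\overline\A\setminus\A$.
\end{theorem}

The third shows that the difference between $F$ and $G$ affects the minimum values.

\begin{theorem}\label{th:gap}
For all $\Om$ and $H$ there exist $\tOm$, $b$ and $u\in\overline\A$ such that
\[
E(u)<F(u)<\min_\C G\le\inf_\A E .
\]
For these data no minimiser of $F$ in $\B$ belongs to $\A$, and $\inf_{\overline\A}E<\inf_\A E$.
\end{theorem}

Thus the Lavrentiev gap of \cite{Lav} occurs for every $H$, and it is not closed by passing to $F$. We do not decide whether $E$ always attains its infimum on $\A$, nor whether $G=E_{\rel}$. Theorem \ref{th:main} reduces the existence problem to the regularity of a minimiser of $G$, while Theorem \ref{th:gap} shows that the corresponding regularity statement for $F$ is false.

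The functional $G$ is modelled on the relaxed energy of harmonic maps \cite{BBC}, in the formulation by Cartesian currents of Giaquinta, Modica \& Sou\v{c}ek \cite{GMS}. The sign of the Jacobian is obtained by combining \cite[Proposition 3.1]{BHMR} with the argument of the structure theorem for Cartesian currents in \cite{GMS}. Currents were used to control Jacobians in \cite{CDM}, and for the axisymmetric neo-Hookean problem in \cite{HR}.

Theorem \ref{th:example} does not conflict with \cite{DHM}, because our maps are not homeomorphisms. Along a sequence of homeomorphisms, the material that fills a cavity has to pass through a neck that shrinks to a point, and this forces a strong compression. A map in $\A$, instead, may let two parts of the body cross each other along a curve. We show that, if the curve is a snowflake, this can be done with finite Dirichlet energy and with Jacobian comparable to $1$. A planar map with positive Jacobian that satisfies INV but is not a limit of diffeomorphisms was given by De Philippis \& Pratelli \cite{DPP}. Our snowflake is a variant of the usual Koch-type constructions; cf.\ \cite{DT}. The step from Theorem \ref{th:example} to Theorem \ref{th:gap}, in which a singular map is prescribed outside a thin set, follows the idea of \cite{Lav}.

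Section \ref{sec:prelim} collects the preliminaries. Sections \ref{sec:compact} and \ref{sec:lsc} contain the proof of Theorem \ref{th:main}. The example is built in Section \ref{sec:dipole}, and Theorems \ref{th:example} and \ref{th:gap} are proved in Section \ref{sec:proofs}.

\section{Notation and preliminaries}\label{sec:prelim}

For a matrix $A$, we write $|A|$ for the Frobenius norm, $|A|_{\rm op}$ for the operator norm, and $|A|_*$ for the norm dual to $|\cdot|_{\rm op}$. The total variation $\|\cdot\|$ of a matrix-valued measure refers to the Frobenius norm. For a $BV$ map $v$, $\nabla v$ is the approximate differential and $D^sv$ the singular part of $Dv$. We write $a\lesssim a'$ if $a\le Ca'$ for a constant $C$, and $a\approx a'$ if $a\lesssim a'\lesssim a$.

We use the following results from \cite[Lemma 2.10, Corollary 2.7, Propositions 2.8 and 3.1, Corollary 3.2]{BHMR}.

\begin{proposition}\label{pr:known}
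\begin{enumerate}[label=\alph*)]
\item Let $u\in H^1(\Om,\R^3)$ be one-to-one a.e., with $u=b$ in $\Om\setminus\tOm$, $\det Du>0$ a.e.\ and $\det Du\in L^1$. Then \eqref{eq:div} holds if and only if $\imG(u,\Om)=\Om_b$ a.e.\ and $u^{-1}\in W^{1,1}(\Om_b,\R^3)$.
\item If $u\in\B$ and $v=u^{-1}$, then $\nabla v\circ u=(Du)^{-1}$ a.e., and the change of variables $y=u(x)$, $\dd y=|\det Du|\,\dd x$, between $\Om$ and $\Om_b$ is valid.
\item If $u_j\in\B$, $\sup_jF(u_j)<\infty$ and $u_j\weakc u$ in $H^1$, then $u\in\B$ and $|\det Du_j|\weakc|\det Du|$ in $L^1$.
\end{enumerate}
\end{proposition}

Note that, by injectivity, a map in $\B$ sends almost every point of $\tOm$ into $\tOm_b$, and its inverse sends almost every point of $\tOm_b$ into $\tOm$.

For $u\in\B$, the graph current acts on smooth, compactly supported $3$-forms in $\Om\times\R^3$ by $\Gamma_u(\omega):=\int_\Om(\id,u)^*\omega$. It is integer rectifiable, and $\M(\Gamma_u)\lesssim\int_\Om(1+|Du|^2+|\det Du|)\,\dd x$; see \cite[Vol.\ I, Section 3.2]{GMS}. The compactness theorem of Federer and Fleming \cite[Theorem 27.3]{Simon} implies that a sequence of integer rectifiable currents with no boundary and bounded mass in an open set has a subsequence converging to a current of the same kind.

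A form has \emph{type} $k$ if each of its terms contains exactly $k$ factors $\dd y^i$. Thus a connection vanishes on forms of type $0$, $1$ and $3$. The $3$-forms of type $2$ are
\[
\omega_M:=\sum_{i,k}M_{ik}(x,y)\,\dd x^i\wedge\star\dd y^k,\qquad M\in C_c^\infty(\Om\times\R^3,\R^{3\times3}),
\]
where $\star\dd y^1=\dd y^2\wedge\dd y^3$ and so on cyclically. We have $\Gamma_u(\omega_M)=\int_\Om M(x,u):\adj Du\,\dd x$. Moreover,
\begin{equation}\label{eq:lowtype}
\Gamma_u(\dd\eta)=0\qquad\text{for every $2$-form $\eta$ of type $0$ or $1$}.
\end{equation}
Indeed, this holds for smooth maps by Stokes' theorem, and the left-hand side involves only minors of order at most two, so it is continuous under strong $H^1$ convergence. For $\eta=\varphi(x)\sum_kg_k(y)\star\dd y^k$ we have instead
\begin{equation}\label{eq:hightype}
\Gamma_u(\dd\eta)=\int_\Om\big[D\varphi\cdot(\adj Du)\,g(u)+\varphi\,(\div g)(u)\det Du\big]\dd x .
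\end{equation}
Sums of such forms are $C^1$-dense among the $2$-forms of type $2$. Hence \eqref{eq:div} is equivalent to $\partial\Gamma_u=0$.

\begin{lemma}\label{le:sigma}
Let $u\in\C$, $v=u^{-1}$, and let $S$ be a connection for $u$. Let $\sigma$ be the matrix-valued measure defined by $S(\omega_M)=\int M:\dd\sigma$. Then
\begin{equation}\label{eq:mass}
\M(S)=\|\sigma\|=\sup\{S(\omega_M):\ |M|_*\le1\}.
\end{equation}
For all $\varphi\in C_c^\infty(\Om)$, $g\in C_c^\infty(\R^3,\R^3)$ and $e\in\R^3$,
\begin{gather}
\int D\varphi(x)\otimes g(y):\dd\sigma=\int_{\Om_b}g\cdot\dd D^s(\varphi\circ v),\label{eq:first}\\
\int\varphi(x)\,e\otimes\curl g(y):\dd\sigma=0.\label{eq:second}
\end{gather}
The $y$-marginal of $\sigma$ is $D^sv$. In particular, $\|D^sv\|\le\M(S)$.
\end{lemma}

\begin{proof}
The map $(x,y)\mapsto(2x,y)$ multiplies the orienting $3$-vector of $S$ by $2$, so it preserves the tangent space. This space is therefore the product of a line in $x$ and a plane in $y$. Hence the density of $\sigma$ with respect to the mass measure of $S$ is a tensor product of two unit vectors. Its Frobenius and operator norms equal $1$, which gives \eqref{eq:mass}.

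By Proposition \ref{pr:known}\,b) and the chain rule in $BV$, the right-hand side of \eqref{eq:hightype} equals
\[
\int_{\Om_b}\big[\nabla(\varphi\circ v)\cdot g+(\varphi\circ v)\div g\big]\dd y=-\int_{\Om_b}g\cdot\dd D^s(\varphi\circ v).
\]
Since $S(\dd\eta)=-\Gamma_u(\dd\eta)$, we obtain \eqref{eq:first}. For $\eta=\varphi\,(e\cdot\dd x)\wedge(g\cdot\dd y)$, the part of $\dd\eta$ of type $2$ is $-\omega_{\varphi e\otimes\curl g}$, so \eqref{eq:second} follows from \eqref{eq:lowtype}. Finally, take in \eqref{eq:first} a function $\varphi$ equal to $x_i$ near $\overline{\tOm}$. Since $v=b^{-1}$ outside $\tOm_b$, we have $D^s(\varphi\circ v)=D^sv_i$, which identifies the marginal.
\end{proof}

We shall also use Tukia's theorem \cite{Tukia} that a bi-Lipschitz embedding of a circle in $\R^2$ extends to a bi-Lipschitz homeomorphism of $\R^2$. Consider two compact connected planar regions, each bounded by finitely many disjoint bi-Lipschitz Jordan curves. By cutting them along arcs into Jordan regions, one deduces that every bi-Lipschitz homeomorphism between their oriented boundaries extends to an orientation-preserving bi-Lipschitz homeomorphism between the regions.

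\section{Compactness of sequences in $\C$ with bounded energy $G$}\label{sec:compact}

\begin{proposition}\label{pr:compact}
Let $u_j\in\C$, and let $S_j$ be a connection for $u_j$, with $E(u_j)+\M(S_j)$ bounded. Then there exist $u\in\C$ and a connection $S$ for $u$ such that, for a subsequence,
\[
u_j\weakc u\text{ in }H^1,\quad u_j\to u\text{ a.e.},\quad\det Du_j\weakc\det Du\text{ in }L^1,\quad\Gamma_{u_j}+S_j\weakc\Gamma_u+S .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{le:sigma}, $F(u_j)$ is bounded. By Poincar\'e's inequality and Proposition \ref{pr:known}\,c), a subsequence converges weakly in $H^1$ and a.e.\ to some $u\in\B$, and $\det Du_j\weakc|\det Du|$ in $L^1$. The currents $\Gamma_{u_j}+S_j$ have no boundary and bounded mass, so a further subsequence converges to an integer rectifiable current $T$ with $\partial T=0$. Set $S:=T-\Gamma_u$. This current is integer rectifiable, has finite mass, and is supported in $\overline{\tOm}\times\overline{\tOm_b}$.

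For $f\in C_c^\infty(\Om\times\R^3)$, the functions $f(x,u_j)$ converge boundedly a.e.\ to $f(x,u)$. Since $S_j$ vanishes on forms of type $0$, $1$ and $3$, we deduce that $S$ vanishes on forms of type $0$ and $1$, and that
\begin{equation}\label{eq:top}
S(f\,\dd y^1\wedge\dd y^2\wedge\dd y^3)=\int_\Om f(x,u)\big(|\det Du|-\det Du\big)\dd x .
\end{equation}
As $S$ vanishes on forms of type $0$, it is carried by a $\sigma$-compact rectifiable set on which the tangential Jacobian of $(x,y)\mapsto x$ is zero. By the area formula, the projection $N\subset\Om$ of this set has Lebesgue measure zero. Both sides of \eqref{eq:top} are finite measures acting on $f$. The left one is concentrated on $N\times\R^3$, and the right one gives no mass to that set. Hence both vanish.

It follows that $S$ is a connection and that $\det Du=|\det Du|$ a.e. Since $u\in\B$, this function is positive a.e.
\end{proof}

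\section{Lower semicontinuity of $G$ and proof of Theorem \ref{th:main}}\label{sec:lsc}

Working with the operator norm gives the factor $2$ directly. If $s_1\le s_2\le s_3$ are the singular values of $A$, then
\begin{equation}\label{eq:op}
|\adj A|_{\rm op}=s_2s_3\le\tfrac12|A|^2 .
\end{equation}

\begin{proposition}\label{pr:lsc}
Along the subsequence given by Proposition \ref{pr:compact},
\[
E(u)+2\M(S)\le\liminf_{j\to\infty}\big[E(u_j)+2\M(S_j)\big].
\]
\end{proposition}

\begin{proof}
Put $w_j:=u_j-u$ and fix $M$ with $|M|_*\le1$. The matrix $\adj Du_j-\adj Du-\adj Dw_j$ is bilinear in $Du$ and $Dw_j$. Its integral against $M(x,u_j)$ tends to zero, because $Dw_j\weakc0$ in $L^2$ while the products of the entries of $M(x,u_j)$ and $Du$ converge strongly in $L^2$. Therefore, by \eqref{eq:mass} and \eqref{eq:op},
\[
S(\omega_M)=\lim_{j\to\infty}\Big[S_j(\omega_M)+\int_\Om M(x,u_j):\adj Dw_j\,\dd x\Big]\le\liminf_{j\to\infty}\Big[\M(S_j)+\frac12\int_\Om|Dw_j|^2\dd x\Big].
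\]
By \eqref{eq:mass}, the same bound holds for $\M(S)$. To conclude, use $\|Du_j\|_{L^2}^2=\|Du\|_{L^2}^2+\|Dw_j\|_{L^2}^2+o(1)$, the convexity of $H$, and the weak convergence of the Jacobians.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Propositions \ref{pr:compact} and \ref{pr:lsc}, applied with $u_j=u$, show that the infimum defining $\m(u)$ is attained. Lemma \ref{le:sigma} gives $F\le G$. If $u\in\A$, then $u\in\B$ by Proposition \ref{pr:known}\,a), and $S=0$ is a connection. Conversely, $\m(u)=0$ implies $\partial\Gamma_u=0$, so $u\in\A$. Compactness and lower semicontinuity follow from the two propositions, with $S_j$ of minimal mass. The remaining assertions follow from these and from $b\in\A$.
\end{proof}

\section{A dipole with Jacobian bounded from above and below}\label{sec:dipole}

The construction has three steps. We first collapse a solid torus onto a snowflake curve. We then make two parts of the body cross along this curve, obtaining a map $W$ with Sobolev inverse and a point singularity. Finally, we pull this singularity apart into three poles.

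Throughout, $\phi$ is the angle around the third coordinate axis, and $B:=B(0,10)$. A map between subsets of the closed meridian half-plane \emph{generates} the axisymmetric map that preserves $\phi$. A bi-Lipschitz homeomorphism of the half-plane generates a bi-Lipschitz homeomorphism of $\R^3$.

\subsection{Collapsing a solid torus}
Let $(\varrho,y_3)$ be the meridian coordinates in the deformed configuration. Put $z:=(\varrho-3,y_3)$, $K:=\{|z|_\infty\le1\}$ and $K^*:=\{|z|_\infty\le2\}$. These are solid tori with square sections, contained in $B$ and disjoint from the axis.

\begin{lemma}\label{le:Phi}
There exist $\kappa\in(0,1)$, a compact set $\gamma\subset K^*$ with $\Hd^2(\gamma)=0$, and a continuous map $\Phi:\R^3\setminus\operatorname{int}K\to\R^3$, equal to the identity outside $K^*$, with the following properties.
\begin{enumerate}[label=\alph*)]
\item On $\partial K$, the map $\Phi$ depends only on $\phi$ and takes values in $\gamma$.
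\item $\Phi$ is a locally bi-Lipschitz homeomorphism of $\R^3\setminus K$ onto $\R^3\setminus\gamma$, and
\[
\det D\Phi\approx1,\qquad|D\Phi|^2\lesssim1+\dist(\cdot,K)^{\kappa-1}.
\]
\item Outside any given neighbourhood of $K$, the map $\Phi$ agrees with an orientation-preserving bi-Lipschitz homeomorphism of $\R^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coordinates $(z,\phi)\in\R^2\times(\R/2\pi\mathbb Z)$ are bi-Lipschitz on $K^*$, so we may work in them with the flat metric. We identify maps with their periodic lifts to $\R^3$.

\emph{Step 1: One wiggle.} Parametrise the curve $\{(\frac12\sin t,0,t)\}$ by a map $c(\phi)$ with constant speed $\Lambda>1$ and $c(\phi+2\pi)=c(\phi)+2\pi e_3$. Let $\nu$ be its unit normal such that $(\nu,e_2,c'/\Lambda)$ is a positive orthonormal frame, and write $\nu'=q(\phi)c'$. For small $|z|$ set
\[
h(z,\phi):=c(\phi)+\Lambda z_1\nu(\phi)+\frac{\Lambda z_2}{1+\Lambda z_1q(\phi)}\,e_2 .
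\]
Then $\det Dh=\Lambda^3$, and $Dh\in\Lambda\,SO(3)$ on $\{z=0\}$. Decreasing the amplitude $\frac12$ to $0$ gives an isotopy, inside $\{|z|<1\}$, between this embedding of a thin tube and the inclusion. By the isotopy extension theorem, $h$ extends from a thin tube to a smooth periodic diffeomorphism that is the identity for $|z|\ge1$. Fix an integer $N$ so large that $\alpha:=\log\Lambda/\log N<1/10$ and
\[
\det Dh=\Lambda^3,\qquad|Dh|_{\rm op}\le\Lambda^{5/4}\qquad\text{for }|z|\le1/N .
\]

\emph{Step 2: Iteration.} Let $V_k:=\{|z|\le N^{-k}\}$, $h_k:=N^{-k}h(N^k\,\cdot)$ and $f_k:=h_0\circ\dots\circ h_k$. The map $h_k$ is $2\pi$-periodic, is the identity outside $V_k$, and maps $V_k$ onto itself. By induction,
\[
\det Df_{k-1}=\Lambda^{3k},\qquad|Df_{k-1}|_{\rm op}\le\Lambda^{5k/4}\qquad\text{in }V_k .
\]
Hence $|f_k-f_{k-1}|\lesssim\Lambda^{5k/4}N^{-k}$, and $f_k$ converges uniformly to a map $f$ that equals $f_k$ outside $V_{k+1}$. The compact sets $f_{k-1}(V_k)$ decrease to a set $\gamma$, and $f$ is a diffeomorphism of $\{z\ne0\}$ onto the complement of $\gamma$. Also, $f$ maps $\{z=0\}$ into $\gamma$. The set $f_{k-1}(V_k)$ is covered by $N^k$ sets of diameter $\lesssim\Lambda^{5k/4}N^{-k}$. Since $\Lambda^{5/2}<N$, we get $\Hd^2(\gamma)=0$. In $V_k\setminus V_{k+1}$ we have $f=f_{k-1}\circ h_k$ and $\Lambda^k\approx|z|^{-\alpha}$, so
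\[
\det Df\approx|z|^{-3\alpha},\qquad|Df|\lesssim|z|^{-5\alpha/4}\qquad\text{for }0<|z|_\infty\le2 .
\]

\emph{Step 3: Correction of the volume.} Let $\beta:=1/(2-3\alpha)<1$ and $d:=|z|_\infty-1$. In $K^*\setminus\operatorname{int}K$ define
\[
\Pi(z,\phi):=\big(2d^\beta z/|z|_\infty,\phi\big),\qquad\Phi:=f\circ\Pi .
\]
We have $\det D\Pi\approx d^{2\beta-1}$, $|D\Pi|\lesssim d^{\beta-1}$ and $2\beta-1=3\alpha\beta$. Therefore
\[
\det D\Phi\approx1,\qquad|D\Phi|^2\lesssim d^{-5\alpha\beta/2+2\beta-2}=d^{\alpha\beta/2-1}.
\]
This proves a) and b), with $\kappa=\alpha\beta/2$. For c), replace $\Pi$ in $\{|z|_\infty\le1+d_0\}$, with $d_0$ small, by the dilation in $z$ that has the same boundary values, and replace $f$ by $f_k$ with $k$ large.
\end{proof}

\subsection{A map with a crossing}
In the reference configuration let $s:=|x|$, and let $\theta\in[-\frac\pi2,\frac\pi2]$ be the latitude. Set $\tau(\theta):=\big||\theta|-\frac\pi4\big|$ and define $n\ge0$ by
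\[
s^3=n(n+\tau(\theta)).
\]
Then $n\le s^{3/2}\le n+\tau$, and
\begin{equation}\label{eq:n}
\dd x=\tfrac13(2n+\tau)\cos\theta\,\dd n\,\dd\theta\,\dd\phi,\qquad|\partial_\theta n|\le1,\qquad0\le\partial_sn\le3s^{1/2}.
\end{equation}
In the coordinates $(n,\theta)$ the meridian section of $\overline B$ is a Lipschitz region, whose side $\{n=0\}$ corresponds to the origin. We divide it into the rectangles
\[
Q_-:=[0,1]\times[-\tfrac\pi3,0],\qquad Q_+:=[0,1]\times[0,\tfrac\pi3]
\]
and the remainder $Q_0$. Let $\Xi$ be the union of the sides of $Q_\pm$ other than those on $\{n=0\}$. We use the same letter for the corresponding closed subset of the half-plane, and for its surface of revolution.

In the deformed half-plane the section of $K$ is the square $[2,4]\times[-1,1]$. Let $p_k:=(2,k)$ for $k=-1,0,1$. Let $P_-$ be the triangle with vertices $0,p_{-1},p_0$, and $P_+$ the one with vertices $0,p_0,p_1$. Let $P_0$ be what remains of the section of $\overline B$ after removing the square and the two triangles.

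We choose orientation-preserving bi-Lipschitz homeomorphisms
\[
w:Q_-\to P_+,\qquad w:Q_+\to P_-,\qquad w:Q_0\to P_0 .
\]
Note that the two triangles are interchanged. On $\{n=0\}$ we prescribe affine maps onto segments, as follows:
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
\theta&[-\frac\pi2,-\frac\pi3]&[-\frac\pi3,-\frac\pi4]&[-\frac\pi4,0]&[0,\frac\pi4]&[\frac\pi4,\frac\pi3]&[\frac\pi3,\frac\pi2]\\ \hline
\text{piece}&Q_0&Q_-&Q_-&Q_+&Q_+&Q_0\\
\text{image}&0\to p_{-1}&p_0\to0&0\to p_1&p_{-1}\to0&0\to p_0&p_1\to0
\end{array}
\end{equation}
The other three sides of $Q_\pm$ are sent to the vertical side of $P_\mp$. From $Q_0$, the common boundary with $Q_-\cup Q_+$ is sent to the other three sides of the square, the sides $\theta=\pm\frac\pi2$ are sent to the two halves of the axis, and on $\{s=10\}$ the map is the identity in the original variables. For $Q_0$, ``bi-Lipschitz'' refers to each of the halves $\{\pm\theta\ge0\}$, which are mapped onto the halves $\{\pm y_3\ge0\}$ of $P_0$, with the same values on $\{\theta=0\}$. These boundary correspondences preserve orientation, and all four pieces and their images are Lipschitz Jordan regions. Hence $w$ exists.

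Let $\hat w$ be the map generated by $w$, extended by the identity outside $B$, and set
\[
W:=\Phi\circ\hat w .
\]
Let $\Sigma_k$ be the image under $\Phi$ of the cone generated by the open segment from $0$ to $p_k$.

\begin{lemma}\label{le:W}
The map $W$ is a locally bi-Lipschitz homeomorphism of $\R^3\setminus\Xi$ onto the complement of $\gamma\cup\{0\}\cup\bigcup_k\Sigma_k$, and it is continuous away from the origin. Moreover, $\det DW\approx1$, $W\in H^1(B,\R^3)$, $W^{-1}\in W^{1,1}(B,\R^3)$, and
\begin{gather}
\int_{B(0,\delta)}|DW|^2\dd x\lesssim\delta\qquad\text{for }\delta\le\tfrac12,\label{eq:morrey}\\
|\partial_sW|+|\partial_\theta W|\lesssim1,\quad|\partial_\phi W|\lesssim s+\tau\qquad\text{where }s\le\tfrac12\text{ and }\tau\le\tfrac1{10}.\label{eq:neck}
\end{gather}
\end{lemma}

\begin{proof}
We first observe that
\begin{equation}\label{eq:rho}
\varrho\circ w\approx(n+\tau)\cos\theta .
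\end{equation}
Indeed, in $P_\pm$ the function $\varrho$ is comparable to the distance from the vertex $0$. This vertex is the image of $(0,\mp\frac\pi4)$, and $\cos\theta\approx1$ in $Q_\mp$. In $Q_0$ we have $n+\tau\approx1$, and in each half $\varrho\circ w$ is comparable to the distance from the side that is mapped to the axis. From \eqref{eq:n}, \eqref{eq:rho} and $\dd y=\varrho\,\dd\varrho\,\dd y_3\,\dd\phi$ we obtain, in $B$,
\[
\det D\hat w\approx1,\qquad|\partial_s\hat w|+|\partial_\theta\hat w|\lesssim1,\qquad|\partial_\phi\hat w|\lesssim(s+\tau)\cos\theta .
\]
In particular $|D\hat w|\lesssim1/s$. The first assertion of the lemma and $\det DW\approx1$ now follow from the construction and Lemma \ref{le:Phi}\,b). Although $\hat w$ jumps across $\Xi$, its two traces lie on $\partial K$ and have the same angle $\phi$. So $W$ is continuous there, by Lemma \ref{le:Phi}\,a).

In each piece, $\dist(\hat w,K)$ is at least a constant times the distance from $(n,\theta)$ to $\Xi$. If $s\le\frac12$, then $n<\frac12$, and this distance is $\gtrsim\dist(\theta,\{0,\pm\frac\pi3\})$. This gives \eqref{eq:neck}, and also
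\[
|DW|^2\lesssim s^{-2}\dist(\theta,\{0,\pm\tfrac\pi3\})^{\kappa-1}\qquad\text{for }s\le\tfrac12,
\]
which implies \eqref{eq:morrey}. For $s\ge\frac12$ we have $|DW|^2\lesssim1+\dist(\cdot,\Xi)^{\kappa-1}$, which is integrable in $B$. As $W$ is bounded in $B$ and continuous across the Lipschitz surfaces forming $\Xi\setminus\{0\}$, we conclude that $W\in H^1(B,\R^3)$.

The inverse is bounded in $B$, and $\int_B|\nabla W^{-1}|\,\dd y=\int_B|\adj DW|\,\dd x<\infty$. By \eqref{eq:table}, it tends to $0$ from both sides of each of the locally Lipschitz surfaces $\Sigma_k$. Hence it is locally $W^{1,1}$ outside $\gamma\cup\{0\}$. This closed set is $\Hd^2$-null, so almost every line parallel to a coordinate axis misses it. Therefore $W^{-1}\in W^{1,1}(B,\R^3)$.
\end{proof}

\subsection{Splitting the singularity}
Let $l:=1/100$, and let $L$ be the segment with endpoints $\pm le_3$.

\begin{lemma}\label{le:split}
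There is a continuous axisymmetric map $\psi_0$, equal to the identity outside $B$, which maps $L$ to $0$ and is a locally bi-Lipschitz homeomorphism of $\R^3\setminus L$ onto $\R^3\setminus\{0\}$, with $\det D\psi_0\approx1$. It has the following properties.
\begin{enumerate}[label=\alph*)]
\item Given a neighbourhood of $L$, there are bi-Lipschitz homeomorphisms $\psi_\e$ of $\R^3$, for small $\e>0$, that equal $\psi_0$ outside this neighbourhood and converge uniformly to $\psi_0$. They satisfy
\[
\det D\psi_\e\approx1,\qquad\int_B|D(W\circ\psi_\e)|^2\dd x\lesssim1,
\]
with constants independent of $\e$.
\item Let $\xi\to0$, with the latitude of $\xi$ tending to $\theta_*\in(-\frac\pi2,\frac\pi2)$. Then $\psi_0^{-1}(\xi)$ tends to $-le_3$ if $\theta_*<-\frac\pi4$, to $0$ if $|\theta_*|<\frac\pi4$, and to $le_3$ if $\theta_*>\frac\pi4$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: The maps near $L$.} For $0\le\e\le l$, $0\le R\le3l$ and $|t|\le3l$, define
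\begin{gather*}
\zeta_\e(t):=\e t+\tfrac13(\sgn t)(|t|-l)_+^3,\qquad Z_\e(R,t):=\zeta_\e(t)+\frac{tR}{\sqrt{4R^2+t^2}}+tR^2,\\
g_\e:=\partial_tZ_\e=\e+(|t|-l)_+^2+\frac{4R^3}{(4R^2+t^2)^{3/2}}+R^2,\qquad r_\e(R,t):=\Big(2\int_0^Rg_\e(R',t)R'\,\dd R'\Big)^{1/2}.
\end{gather*}
We drop the index $\e$ when there is no risk of confusion. Near $L$, the map $\psi_\e$ will be generated by $(r(R,t),t)\mapsto(R,Z(R,t))$. It preserves volume, since
\begin{equation}\label{eq:volume}
r\,\dd r\,\dd t=gR\,\dd R\,\dd t=R\,\dd R\,\dd Z .
\end{equation}
The function $g$ is increasing in $R$, and it satisfies $R^2\le g\le1$ and $g(R,t)\le8g(R/2,t)$. Differentiation gives $|\partial_tg|\le2\sqrt g+g/R\le3g/R$. Consequently,
\begin{equation}\label{eq:r}
r\approx R\sqrt g,\qquad\partial_Rr=\frac{gR}{r}\approx\sqrt g,\qquad|\partial_tr|\le\frac3r\int_0^Rg\,\dd R'\lesssim\sqrt g,\qquad|\partial_RZ|\le2 .
\end{equation}

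\emph{Step 2: Cut-off.} Let $\chi(R,t):=\chi_0(R)\chi_0(|t|)$, where $\chi_0$ is smooth, nonincreasing, equal to $1$ on $[0,2l]$ and to $0$ on $[3l,\infty)$. For $\delta<l/2$ let $U:=[0,\delta]\times[-l-\delta,l+\delta]$. Let $\chi_1$ be a smooth cut-off, equal to $1$ on $U$ and supported in $\{R\le2\delta,\ |t|\le l+2\delta\}$. Define two maps of the half-plane:
\begin{align*}
X_\e(R,t)&:=\big(\chi r_0+(1-\chi)R+\chi_1(r_\e-r_0),\ t\big),\\
Y_\e(R,t)&:=\big(R,\ \chi Z_0+(1-\chi)t+\chi_1(Z_\e-Z_0)\big).
\end{align*}
In $U$ they are $(r_\e,t)$ and $(R,Z_\e)$. Outside $U$ we have $g_0\ge\delta^2$. Since $g_0\le1$, we also have $r_0\le R$ and $|Z_0|\le|t|$. Hence the derivatives of $\chi$ contribute nonnegative terms to $\partial_RX_0^1$ and $\partial_tY_0^2$, and these two derivatives are bounded below outside $U$. Moreover, $r_\e^2=r_0^2+\e R^2$ and $Z_\e=Z_0+\e t$, so outside $U$ the terms containing $\chi_1$ are $O(\e)$ in Lipschitz norm.

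Thus, for small $\e>0$, the triangular maps $X_\e$ and $Y_\e$ are bi-Lipschitz homeomorphisms of the half-plane, and outside $U$ their differentials and the inverses of these are bounded independently of $\e$. The map $X_0$ is a homeomorphism that fixes the axis, while $Y_0$ collapses exactly $L$. Both are locally bi-Lipschitz off $L$. Let $\psi_\e$ be generated by $Y_\e\circ X_\e^{-1}$. Taking $\delta$ small, we obtain all the assertions of the lemma except b) and the energy bound. The latter needs to be proved only in the set generated by $X_\e(U)$.

\emph{Step 3: The energy bound.} Let $\xi$ be the point with cylindrical coordinates $(R,Z(R,t),\phi)$, and set
\[
\widetilde W(R,t,\phi):=W(\xi),\qquad\mathcal E:=|\partial_R\widetilde W|^2+R^{-2}|\partial_\phi\widetilde W|^2 .
\]
Regard $R$ as a function of $(r,t)$. By \eqref{eq:r}, $\partial_rR\approx g^{-1/2}$ and $|\partial_tR|\lesssim1$. Also $\partial_t\widetilde W=g\,\partial_3W(\xi)$. Therefore
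\[
|D(W\circ\psi_\e)|^2\lesssim g^{-1}\mathcal E+|DW(\xi)|^2 .
\]
By \eqref{eq:volume}, it suffices to bound $I:=\int\mathcal E\,R\,\dd R\,\dd t\,\dd\phi$ over $(R,t)\in U$. We consider $t>0$, the other half being identical. Note that $|\xi|\le\frac12$. Since $\mathcal E\lesssim|DW(\xi)|^2$, the contribution of any subregion to $I$ is
\begin{equation}\label{eq:crude}
\lesssim\int g^{-1}|DW(\xi)|^2\dd\xi ,
\end{equation}
the integral being over the image of that subregion. We distinguish three cases, according to the value of
\begin{equation}\label{eq:lambda}
\lambda:=\tan\theta=\frac ZR=\frac\zeta R+\frac t{\sqrt{4R^2+t^2}}+tR ,
\end{equation}
where $\theta$ is the latitude of $\xi$.

If $\lambda\le\frac9{10}$, then $t\lesssim R$. Hence $g\gtrsim1$ and \eqref{eq:crude} is bounded.

If $\lambda\ge\frac{11}{10}$, then $\zeta\ge R/20$, so $|\xi|\lesssim\zeta\le\e+g^{3/2}$. For a suitable $C$, we use $g\ge\e$ where $|\xi|\le C\e$, and $g\gtrsim|\xi|^{2/3}$ elsewhere. By \eqref{eq:morrey} and a dyadic decomposition, \eqref{eq:crude} is $\lesssim1+\sum_{k\ge0}2^{-k/3}$.

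If $|\lambda-1|<\frac1{10}$, then $\tau(\theta)\le|\lambda-1|<\frac1{10}$, so \eqref{eq:neck} applies. Here $\zeta\le2R$, $|\xi|\approx R$ and $\big|\partial_R|\xi|\big|\lesssim1$. By \eqref{eq:lambda},
\[
|\partial_R\theta|+\frac{\tau(\theta)}R\le|\partial_R\lambda|+\frac{|\lambda-1|}R\lesssim\frac\zeta{R^2}+\frac1{\sqrt{R^2+t^2}} .
\]
Hence $\mathcal E\lesssim\zeta^2R^{-4}+(R^2+t^2)^{-1}$. The integral of this function against $R\,\dd R$ over $\zeta/2\le R\le1$ is $\lesssim1+|\log t|$, which is integrable in $t$. This completes the proof of a).

\emph{Step 4: Proof of b).} As $\xi\to0$, the corresponding point $(R,t)$ approaches $L$. We use \eqref{eq:lambda} with $\e=0$, noting that its three terms have the sign of $t$. If $|\theta_*|<\frac\pi4$, then $|t|\lesssim R\to0$. If $\theta_*>\frac\pi4$, then eventually $\zeta_0(t)>0$, so $t>l$ and hence $t\to l$. The case $\theta_*<-\frac\pi4$ is symmetric. Since $X_0$ is continuous and fixes the axis, b) follows.
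\end{proof}

\section{Proofs of Theorems \ref{th:example} and \ref{th:gap}}\label{sec:proofs}

A translation, and the same dilation in both configurations, allow us to assume that $\overline B$ is contained in any given open set. Fix an orientation-preserving smooth diffeomorphism $\Theta$ of $\R^3$, equal to the identity outside $B$, such that the three points $\Theta(-le_3)$, $\Theta(0)$, $\Theta(le_3)$ are not collinear.

\begin{proof}[Proof of Theorem \ref{th:example}]
Assume $\overline B\subset\tOm$ and set
\[
u_\e:=b\circ W\circ\psi_\e\circ\Theta^{-1},\qquad u:=b\circ W\circ\psi_0\circ\Theta^{-1}.
\]

\emph{Step 1: The sequence and its limit.} By Lemmas \ref{le:W} and \ref{le:split} and Proposition \ref{pr:known}\,a), the maps $u_\e$ belong to $\A$. They are bounded in $H^1$ and have $\det Du_\e\approx1$, so $E(u_\e)$ is bounded for every $H$. They converge to $u$ off $\Theta(L)$, because $W$ is continuous away from the origin. Hence $u_\e\weakc u$. By Theorem \ref{th:main}, $u\in\C$ and $G(u)\le E_{\rel}(u)<\infty$.

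Let $v:=u^{-1}\in BV(\Om_b,\R^3)$ and $\Sigma_k':=b(\Sigma_k)$. The map $v$ is locally Lipschitz outside the surfaces $\Sigma'_k$ and the $\Hd^2$-null set $b(\gamma\cup\{0\})$. By \eqref{eq:table} and Lemma \ref{le:split}\,b), its two traces $q_k^\pm$ on $\Sigma'_k$ are constant. They are the images under $\Theta$ of
\[
\{-le_3,\,0\}\ \text{ for }k=-1,\qquad\{-le_3,\,le_3\}\ \text{ for }k=0,\qquad\{0,\,le_3\}\ \text{ for }k=1 .
\]
Thus the segments $[q_k^-,q_k^+]$ are the three sides of a nondegenerate triangle in $B$. With $\nu$ the unit normal pointing to the side of $q_k^+$, we have
\begin{equation}\label{eq:jump}
D^sv=\sum_k(q_k^+-q_k^-)\otimes\nu\,\Hd^2|_{\Sigma'_k},\qquad D^s(\varphi\circ v)=\sum_k\big(\varphi(q_k^+)-\varphi(q_k^-)\big)\nu\,\Hd^2|_{\Sigma'_k}
\end{equation}
for $\varphi\in C^\infty_c(\Om)$. In particular, $E(u)<F(u)$.

\emph{Step 2: $F(u)<G(u)$.} Suppose not. Since $\m(u)$ is attained, there is a connection whose measure $\sigma$ satisfies $\|\sigma\|=\|D^sv\|$. The $y$-marginal of $\sigma$ is $D^sv$, and the Frobenius norm is strictly convex. Disintegrating with respect to $y$, we therefore obtain
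\[
\sigma=\sum_k(q_k^+-q_k^-)\otimes\nu(y)\ \mu_y(\dd x)\,\Hd^2|_{\Sigma'_k}(\dd y),
\]
where the $\mu_y$ are probability measures on $\overline{\tOm}$. Apply \eqref{eq:first} and \eqref{eq:jump} to a countable dense family of test functions. For a.e.\ $y\in\Sigma'_k$ we get
\[
\int D\varphi\cdot(q_k^+-q_k^-)\,\dd\mu_y=\varphi(q_k^+)-\varphi(q_k^-)\qquad\text{for all }\varphi\in C_c^\infty(\Om).
\]
The uniform probability measure on $[q_k^-,q_k^+]$ satisfies the same identity. The difference of the two measures has compact support in $\Om$ and zero derivative in the direction $q_k^+-q_k^-$, so it vanishes.

Now take in \eqref{eq:second} the vector $e=q_0^+-q_0^-$ and a function $\varphi\ge0$ that is positive at the midpoint of $[q_0^-,q_0^+]$ and vanishes on the other two sides. It follows that the measure $\nu\,\Hd^2|_{\Sigma'_0}$ is curl-free in $\R^3$. Hence it is the derivative of a function $f\in BV_{\rm loc}(\R^3)$, which has a jump of size $1$ across $\Sigma'_0$ and is locally constant outside $\Sigma_0'\cup b(\gamma\cup\{0\})$. But the two sides of $\Sigma_0'$ are connected in the complement of this closed set. Indeed, in the meridian half-plane one can go from $P_+$ to $P_-$ through $P_0$, passing around the square, and $b\circ\Phi$ maps such a path to a path with the required property. This contradiction concludes the proof.
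\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gap}]
Assume $B\Subset B'\Subset\Om$ for a ball $B'$. Let $\C_*$ and $G_*$ correspond to the data $(B',\id)$, and let $u:=W\circ\psi_0\circ\Theta^{-1}$. We have just proved that $E(u)<F(u)<G_*(u)$.

\emph{Step 1: The boundary data.} In the meridian half-plane consider the compact, connected null set $\mathcal S:=L\cup\psi_0^{-1}(\Xi)$. Its complement has three components: two bounded and simply connected ones $O_\pm$, which correspond to $Q_\pm$, and an unbounded one $O_0$. The planar map $w\circ\psi_0$ is injective and locally bi-Lipschitz on their union, and its image does not meet the square.

Choose smooth closed discs $D^i_\pm\subset O_\pm$ that exhaust $O_\pm$ as $i\to\infty$. Choose also closed sets $D_0^i$ that exhaust $O_0$, each being the exterior of a smooth arc that meets the axis orthogonally at its two ends. These exist by the Riemann mapping theorem, applied in the case of $O_0$ after reflecting across the axis and adding the point at infinity. Let $D^i:=D^i_0\cup D^i_+\cup D^i_-$, and let $\tOm_i$ be the image under $\Theta$ of the solid generated by the complement of $D^i$. For large $i$, this is a smooth domain in $B$, diffeomorphic to a ball with two solid tori removed. It contains $\Theta(L)$, and $|\tOm_i|\to0$.

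The restriction of $w\circ\psi_0$ to $D^i$ is an orientation-preserving bi-Lipschitz embedding. The complements of $D^i$ and of its image are both Jordan regions with two holes, and each has a segment of the axis in its outer boundary. Map one segment affinely onto the other. By the extension property recalled at the end of Section \ref{sec:prelim}, we obtain a bi-Lipschitz homeomorphism of the half-plane that equals $w\circ\psi_0$ on $D^i$. Let $\hat w_i$ be the map that it generates. The image of $D^i$ is at positive distance from the square. So, by Lemma \ref{le:Phi}\,c), $\Phi$ agrees on the corresponding solid with an orientation-preserving bi-Lipschitz homeomorphism $\Phi_i$ of $\R^3$. Then
\[
b_i:=\Phi_i\circ\hat w_i\circ\Theta^{-1}
\]
is orientation-preserving and bi-Lipschitz, and $b_i=u$ outside $\tOm_i$.

Let $\A_i$, $\C_i$ and $G_i$ correspond to the data $(\tOm_i,b_i)$. By Lemma \ref{le:split}\,a), we can take $W\circ\psi_\e\circ\Theta^{-1}$ equal to $u$ outside $\tOm_i$. Hence $u\in\overline{\A_i}$. Since $b_i(\Om)=\Om$, the value $F(u)$ does not depend on $i$.

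\emph{Step 2: The gap.} Let $u_i$ minimise $G_i$ in $\C_i$, and suppose that $G_i(u_i)\le F(u)$ for infinitely many $i$. We have $\C_i\subset\C_*$ and $G_*\le G_i$ on $\C_i$. Moreover, $u_i\to u$ in measure, because $u_i=u$ outside $\tOm_i$. Theorem \ref{th:main} then gives
\[
G_*(u)\le\liminf_{i\to\infty}G_*(u_i)\le F(u),
\]
a contradiction. Therefore, for all large $i$,
\[
E(u)<F(u)<\min_{\C_i}G_i\le\inf_{\A_i}E .
\]
As $F=E$ on $\A_i$, no map in $\A_i$ minimises $F$.
\end{proof}

\end{document}
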